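\documentclass[oneside]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sz}{size}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Depth-Three Complexity]{Depth-Three Complexity of the Elementary Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic zero, Ben-Or's quadratic depth-three circuit for the elementary symmetric polynomial of degree $d$ in $n$ variables is optimal up to a constant factor for $\max(4,\log\log n)\le d\le n-1$, and up to a factor $O(\log n)$ for every $4\le d\le n-1$. As a depth-three formula, it is optimal up to a constant factor for every $3\le d\le n-1$.
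\end{abstract}
\maketitle

\section*{Introduction}

The elementary symmetric polynomial of degree $d$ in $n$ variables is
\[
e_d=e_{n,d}=\sum_{1\le i_1<\dotsb<i_d\le n}x_{i_1}\dotsm x_{i_d}.
\]
A \emph{depth-three circuit} for a polynomial is an expression of it as a sum of products of affine-linear forms. We measure its size by the total number of factors, and write $\sz(f)$ for the least size of such an expression for $f$. The expression above has size $d\binom nd$. Ben-Or observed that one can do far better, see \cite{SW01}. Interpolating
\[
\prod_{i=1}^n(1+tx_i)=\sum_{d=0}^n e_d\,t^d
\]
at $t=0,1,\dotsc,n$ gives constants $c_t$ with
\[
e_d=c_0+\sum_{t=1}^n c_t\prod_{i=1}^n(1+tx_i).
\]
This has size $n^2$, whatever the value of $d$. For $d=n$ and for $d\le3$ linear size is enough. For example,
\[
6e_3=e_1^3-3\sum_i e_1x_i^2+2\sum_i x_i^3 .
\]
The problem is to decide whether Ben-Or's expression can be improved in any of the remaining degrees.

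The study of this problem goes back to Shpilka and Wigderson \cite{SW01}, who combined restriction to affine subspaces with the partial derivative method of \cite{NW97}. For $d$ up to a constant fraction of $n$, their lower bounds have the form $\Omega(nd)$ and $\Omega(n^{2-\Theta(1/d)}/d)$. Shpilka \cite{Shp02} then proved the bound $\Omega(d(n-d))$. Thus the answer is known when $d$ and $n-d$ are both proportional to $n$, and for $d=n/10$ it is even known for formulas of any depth \cite{CKSV22}. In other degrees there are polynomial gaps. These bounds have exponent less than $2$ for every fixed $d$, give $n^{3/2}$ for $d\approx\sqrt n$, and are linear for $d=n-1$. We know of no later improvement. The superpolynomial depth-three bounds of \cite{LST21} concern other polynomials.

We will show that in characteristic zero there is an absolute constant $c>0$ with
\[
\frac{c\,n^2}{(\log n)^{1/(\lfloor d/2\rfloor-1)}}\ \le\ \sz(e_{n,d})\ \le\ n^2
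\qquad\text{for all } 4\le d\le n-1 .
\]
So the exponent is $2$ in all of these degrees, and the size is $\Theta(n^2)$ as soon as $d\ge\log\log n$. For smaller $d$ we do not know whether the logarithmic factor can be removed. If we count occurrences of variables instead of factors, as one does for formulas, there is no such loss: the answer is $\Theta(n^2)$ for all $3\le d\le n-1$.

Our proofs study the linear spaces obtained by setting one factor of each product equal to zero. One such space is used in \cite{SW01}. Ilten and Teitler \cite{IT16} exploited the whole family of them to bound the product ranks of the permanent and the $3\times3$ determinant, and we too need the freedom to choose within this family. We use it to show that products of many independent forms can add up to a polynomial of small degree only if the spans of their factors overlap heavily (Theorem \ref{thm:span}).

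\section{Sums of Products}

\subsection{Basic notions}
Let $\KK$ be a field of characteristic zero and $V$ a finite-dimensional vector space over it. Logarithms are to base $2$, and all implied constants are absolute.

A \emph{product} is a polynomial $T=c\,\ell_1\dotsm\ell_D$ on $V$, where $c\in\KK^*$, $D\ge0$, and the \emph{factors} $\ell_i$ are non-constant affine-linear forms. The linear parts of the factors span a subspace of $V^*$, whose dimension is the \emph{rank} of $T$. For a product $T_g$ we denote this subspace by $U_g$ and the rank by $r_g$. Thus $T_g\in\KK[U_g]$ and $r_g\le\deg T_g$.

The size of a sum $\sum T_g$ is $\sum\deg T_g$. This is at most the number of wires in the corresponding circuit. Since Ben-Or's circuit has $O(n^2)$ wires, our estimates for $\sz(e_{n,d})$ also hold for wires, up to constant factors. A sum is \emph{irredundant} if no non-empty subsum is zero. Any sum can be made irredundant by deleting terms.

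A \emph{flat} is a non-empty affine subspace. The restriction of a product to a flat is either zero or a product, of no larger degree and rank.

\subsection{Flats and products}
We will construct flats in two ways. The first is to cut one hyperplane at a time.

\begin{lemma}\label{lem:cut}
Let $T$ be a product, $Z$ a flat, and $F$ a polynomial with $F|_Z\ne0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a flat $Z'\subset Z$ of codimension at most one in $Z$ with $T|_{Z'}=0$ and $F|_{Z'}\neq0$.
\item[(b)] $T|_Z\ne0$, and $F|_Z$ is divisible by $z_1\dotsm z_\rho$, where $\rho$ is the rank of $T|_Z$ and the $z_i$ are factors of $T|_Z$ with independent linear parts.
\end{enumerate}
In case \textup{(b)}, $\operatorname{rank}T-\codim Z\le\rho\le\deg F$.
\end{lemma}
\begin{proof}
If $T|_Z=0$, take $Z'=Z$. Otherwise choose $z_1,\dotsc,z_\rho$ as in (b). If (a) fails, then $F|_Z$ vanishes on each hyperplane $z_i=0$.
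\end{proof}

The following consequence is a simple variant of the certificates of Saxena and Seshadhri \cite[Theorem 25]{SS13}.

\begin{lemma}\label{lem:cert}
If $F=T_1+\dotsb+T_b\neq0$, then there are an index $i$ and a flat $Z$ of codimension at most $b-i$ such that $F|_Z\ne0$ and \textup{(b)} holds for $T_i$.
\end{lemma}
\begin{proof}
Starting with $Z=V$, apply Lemma \ref{lem:cut} to $T_b,T_{b-1},\dotsc$ in turn, replacing $Z$ by $Z'$ each time. Case (a) cannot occur $b$ times, since $F$ vanishes wherever all the $T_i$ do.
\end{proof}

The second way is to choose all the factors at once. We use Rado's theorem \cite{Rad42}: finitely many sets of vectors have linearly independent representatives if and only if, for every $j$, any $j$ of the sets together span a space of dimension at least $j$.

\begin{lemma}\label{lem:rado}
Let $(T_g)_{g\in\Lambda}$ be finitely many products, and let $h\in\Lambda$. There is a subset $\Lambda'\subset\Lambda$ containing $h$ such that $U=\sum_{g\in\Lambda'}U_g$ has dimension at most $r_h+|\Lambda'|-1$, and such that the $T_g$ with $g\in\Lambda\setminus\Lambda'$ have factors $\ell_g$ whose linear parts $y_g$ are independent modulo $U$.
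\end{lemma}
\begin{proof}
Among the subsets containing $h$, let $\Lambda'$ maximize $|\Lambda'|-\dim\sum_{g\in\Lambda'}U_g$. Comparison with $\{h\}$ bounds $\dim U$. Comparison with the supersets of $\Lambda'$ gives Rado's condition in $V^*/U$.
\end{proof}

In this situation, choose vectors $v_g\in U^\perp$ dual to the $y_g$, and put $\pi(x)=x-\sum\ell_g(x)v_g$. This affine map satisfies
\begin{equation}\label{eq:pi}
F\circ\pi=F\ \text{ for } F\in\KK[U],\qquad \ell_g\circ\pi=0\ \text{ for } g\in\Lambda\setminus\Lambda'.
\end{equation}

\subsection{Derivatives and products}\label{sec:deriv}
We regard $\Sym V$ as the ring of differential operators with constant coefficients, so that $\Sym^kV$ is dual to $\Sym^kV^*$. Let $\phi\in\Sym^kV$. If $\phi$ is orthogonal to $\Sym^kU_g$, it annihilates $\KK[U_g]$. Suppose instead that $\phi$ is orthogonal to $y\Sym^{k-1}U_g$, where $y$ is the linear part of a factor $\ell$ of $T_g$. In a basis of $U_g$ containing $y$, the operator induced by $\phi$ does not involve $\partial/\partial y$. Hence it commutes with multiplication by $\ell$ on $\KK[U_g]$.

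As in \cite{Kay12}, we count derivatives by their leading monomials. Fix affine coordinates $z_i$ and a monomial order, and use the same order for monomials in the $\partial_i=\partial/\partial z_i$. Suppose that $z^\mu$ is the greatest monomial of $F$, that $\partial^\alpha$ is the \emph{least} monomial of an operator $\psi$, and that $z^\alpha$ divides $z^\mu$. Then $z^{\mu-\alpha}$ is the greatest monomial of $\psi F$. Note also that the nonzero elements of an $N$-dimensional space of operators have exactly $N$ different least monomials.

\section{Large Degree}

\begin{thm}\label{thm:large}
For $1\le d\le n-1$ we have $\sz(e_{n,d})\ge(d+1)^2/100$.
\end{thm}

We first bound the number of terms.

\begin{prop}\label{prop:terms}
If $n\ge2$ and $e_{n,n-1}$ is a sum of $m$ products, then $m\ge n/3$.
\end{prop}
\begin{proof}
Start with $Z=\KK^n$. Suppose that one of the products is nonzero on $Z$ and has a factor which, on $Z$, is neither constant nor a multiple of a coordinate $x_i$. Then we intersect $Z$ with the zero set of that factor. This makes one more product vanish, and no coordinate becomes identically zero. When the process stops, $Z$ has some codimension $c\le m$, at most $m-c$ products are nonzero on $Z$, and each of these agrees on $Z$ with a multiple of a monomial. If $Z$ is a point, then $m\ge n$ and we are done.

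Otherwise, division by $x_1\dotsm x_n$ gives an identity
\[
\frac1{x_1}+\dotsb+\frac1{x_n}=\sum_g c_gx^{a_g}
\]
of rational functions on $Z$, with at most $m-c$ exponents $a_g\in\ZZ^n$. Let $A\subset\KK^n$ be their span, and let $X\subset\KK^n$ be the $c$-dimensional space of coefficient vectors of linear forms which are constant on $Z$. Take differentials along $Z$, and multiply the $i$th entry by $x_i$. Writing $*$ for the entrywise product, we find
\[
(1/x_1,\dotsc,1/x_n)\in x*X+A
\]
for every $x\in Z$ with nonzero coordinates.

Now let $x=\alpha+\tau\beta$ run along a general line in $Z$. All of these vectors lie in the fixed space $\alpha*X+\beta*X+A$, of dimension at most $m+c$. On the other hand, some $n-c$ of the $x_i$ form a coordinate system on $Z$. These have distinct zeros on the line, so their reciprocals are linearly independent functions of $\tau$. Hence $n-c\le m+c$, and $n\le3m$.
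\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By setting variables to zero we may assume $d=n-1$. Suppose that $\sz(e_{n-1})<n^2/100$, so in particular $n>10$. Fewer than $n/10$ of the products have degree at least $n/10$. Thus there is an identity
\[
e_{n-1}+Q=T_1+\dotsb+T_m
\]
with $m<n/10$ and $Q$ a polynomial of degree less than $n/10$. Choose such an identity with $m$ minimal.

We claim that every $T_h$ has rank greater than $n/2$. If not, apply Lemma \ref{lem:rado} to $h$. The space $U$ and the forms $y_g$ span a space of dimension at most $n/2+m-1\le n-2$, so two of the coordinates are independent modulo this space. Adjoin them to the $\ell_g$ in the construction of $\pi$. Since $e_{n-1}$ vanishes wherever two coordinates do, \eqref{eq:pi} gives $\sum_{g\in\Lambda'}T_g=Q\circ\pi$. This subsum can then be absorbed into $Q$, contradicting minimality.

Suppose now that $Q\ne0$. Apply Lemma \ref{lem:cut} with $F=Q$ to $T_1,\dotsc,T_m$ in turn. Apply it next to $x_1\dotsm x_n$, making some coordinate vanish, and finally to the product of the other coordinates. Case (b) never occurs, since it would give $\deg Q\ge n/2-m-1>n/10$. We reach a flat on which $e_{n-1}$ and all the $T_g$ vanish but $Q$ does not, which is absurd. Hence $Q=0$, contradicting Proposition \ref{prop:terms}.
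\end{proof}

\section{The Span of the Factors}

\begin{thm}\label{thm:span}
Let $k\ge2$ and $d,R\ge1$ be integers. Let $f=\sum_{g\in E}T_g$ be an irredundant sum of $s\ge1$ products of rank at most $R$, with $\deg f\le d$. Put $\omega=\dim\Sym^{k-2}\KK^{2R}$. Then
\[
\dim\sum_{g\in E}\Sym^kU_g\ \le\ C\,\omega\,\bigl(d+\log s+k\log(2R)\bigr)\sum_{g\in E}r_g
\]
for an absolute constant $C$.
\end{thm}

For $k=2$ we have $\omega=1$, and the obvious bound would be $\sum r_g^2$. There is no restriction on the degrees of the $T_g$. The statement is in the spirit of the splitting theorem of Lovitz and Petrov for product tensors \cite{LP23}.

We keep this notation for the rest of the section. If $\dim U=u\le2R$, then $\Sym^{k-2}U$, $\Sym^{k-1}U$ and $\Sym^kU$ have dimensions at most $\omega$, $u\omega$ and $u^2\omega$. For $h\in E$ and $\cC\subset E$, let
\[
\delta(h\mid\cC)=\dim\Bigl(\Sym^kU_h+\sum_{g\in\cC}\Sym^kU_g\Bigr)-\dim\sum_{g\in\cC}\Sym^kU_g .
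\]
This is at most $r_h^2\omega$, and does not increase when $\cC$ grows. The proof of the theorem rests on the following proposition and a covering lemma.

\begin{prop}\label{prop:isolate}
Let $h\in E$ and $r=r_h$. Suppose that
\[
E=\Lambda\cup\cC_1\cup\dotsb\cup\cC_t\cup E_0,
\]
where $t\ge1$, $h\in\Lambda$, and $r_g\le r/8$ for all $g\in E_0$. Put $m=|\Lambda|$, and assume that $r\ge20(m+kt+d+\log s)$. Then for some $j$,
\[
\delta(h\mid\cC_j)\le\omega\sum_{g\in\Lambda}r_g+12\,r\omega(m+kt).
\]
\end{prop}
\begin{proof}
Suppose that the inequality fails for every $j$. Call a polynomial \emph{thin} if it is the sum of a polynomial of degree at most $d$ and of at most $s$ polynomials, each depending on at most $r/8$ linear forms. Thinness is preserved by differentiation and by composition with affine maps. We will construct a thin polynomial which has too many derivatives.

\smallskip
\emph{Step 1: reduction to few variables.}
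Apply Lemma \ref{lem:rado} to $\Lambda$ and $h$, obtaining $\Lambda'$, $U$, $\ell_g$, $y_g$ and $\pi$. Then $u=\dim U$ satisfies $r\le u\le r+m-1\le2r$. Let $A_j\subset\Sym^kV$ be the annihilator of
\[
N_j=\sum_{g\in\cC_j}\Sym^kU_g+\sum_{g\in\Lambda\setminus\Lambda'}y_g\Sym^{k-1}U_g,
\]
and let $\overline A_j$ be its image in $\Sym^kU^*$. The second sum has dimension at most $\omega\sum_{g\in\Lambda}r_g$, and $U_h\subset U$. Therefore
\begin{equation}\label{eq:A}
\dim\overline A_j=\dim(\Sym^kU+N_j)/N_j>12\,r\omega(m+kt).
\end{equation}

Let $\phi=\phi_1\dotsm\phi_t$ with $\phi_j\in A_j$, and put $G=\sum_{g\in\Lambda'}T_g$. By \S\ref{sec:deriv}, $\phi T_g=0$ for $g\in\bigcup\cC_j$, and $\phi T_g$ is divisible by $\ell_g$ for $g\in\Lambda\setminus\Lambda'$. So \eqref{eq:pi} gives
\[
\phi G=(\phi f)\circ\pi-\sum_{g\in E_0\setminus\Lambda}(\phi T_g)\circ\pi,
\]
which is thin. From now on we regard elements of $\KK[U]$ as polynomials on $U^*$. Composing with a linear section of $V\to U^*$, we see that $\phi_1\dotsm\phi_tG$ is thin on $U^*$ for all $\phi_j\in\overline A_j$.

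\smallskip
\emph{Step 2: choice of a flat.}
Number the elements of $\Lambda'$ as $1,\dotsc,m'$ so that $\nu_i=u-r_i$ is non-decreasing. Then $\nu_1\le m-1$. The integers $a_i=\nu_i-i$ satisfy $a_{i+1}\ge a_i-1$, so for each $i<m'$ there is at most one integer $a$ with $a_{i+1}\le a<a_i$. Choose $a\in\{a_1,\dotsc,a_1+m-1\}$ which does not arise in this way. Then $\{i:a_i\le a\}$ is an initial segment $\{1,\dotsc,b\}$ with $b\ge1$, and
\begin{equation}\label{eq:gap}
\nu_i<3m\ \text{ for } i\le b,\qquad \nu_j-\nu_i>j-i\ \text{ for } i\le b<j\le m'.
\end{equation}

By irredundancy, $H=T_1+\dotsb+T_b$ is nonzero. Lemma \ref{lem:cert} gives $i\le b$ and a flat $Z\subset U^*$ of codimension $c\le b-i$ such that $H|_Z$ is a nonzero multiple of $z_1\dotsm z_\rho$, where $\rho$ is the rank of $T_i|_Z$. Extend these forms to affine coordinates $z_1,\dotsc,z_{u-c}$ on $Z$, and let $L$ be the linear space parallel to $Z$. The number of added coordinates is $\dim(L\cap U_i^\perp)\le\nu_i$. In particular $\rho\ge r-4m$.

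\smallskip
\emph{Step 3: choice of an operator.}
For $b<j\le m'$ let $Y_j=L\cap U_j^\perp$. By \eqref{eq:gap},
\[
\dim Y_j\ge\nu_j-(b-i)>\nu_i+(j-b).
\]
For $1\le j\le t$ let $B_j=\overline A_j\cap\Sym^kL$. The codimension of $\Sym^kL$ in $\Sym^kU^*$ is at most $cu\omega\le2rm\omega$. By \eqref{eq:A},
\[
\dim B_j>2r\omega(4m+kt+1).
\]

We now choose $v_j\in Y_j$ for $j=b+1,\dotsc,m'$, and then $\phi_j\in B_j$ for $j=1,\dotsc,t$, so that their least monomials are squarefree, are pairwise coprime, and involve only $\partial_1,\dotsc,\partial_\rho$. This can be done one operator at a time. When choosing $v_j$ we must avoid at most $\nu_i+(j-b-1)$ variables. When choosing $\phi_j$ we must avoid at most $4m+kt$ variables, each of which occurs in at most $u\omega$ monomials of degree $k$, and at most $u\omega$ monomials which are not squarefree. In both cases the dimension exceeds the number of forbidden monomials.

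Let $\psi$ be the product of all these operators. Since $v_j$ annihilates $T_j$, we have $\psi H=\psi G$, and this is thin by Step 1. Since $\psi\in\Sym L$, the polynomial
\[
P=\psi(H|_Z)=(\psi H)|_Z
\]
is thin as well. The greatest monomial of $H|_Z$ is divisible by $z_1\dotsm z_\rho$, and the least monomial of $\psi$ is a product of at most $m+kt$ distinct variables among $\partial_1,\dotsc,\partial_\rho$. Thus the greatest monomial of $P$ involves at least $r-5m-kt\ge r/2$ variables.

\smallskip
\emph{Step 4: counting derivatives.}
Let $q=\lfloor r/8\rfloor$, so that $q>d$ and $q>\log s$. Differentiating $P$ with respect to $q$ distinct variables of its greatest monomial gives at least $\binom{4q}{q}$ polynomials with distinct greatest monomials. But the derivatives of order $q$ of a thin polynomial span a space of dimension at most $s\binom{2q}{q}$. Since $\binom{4q}q\ge2^q\binom{2q}q$ and $2^q>s$, this is a contradiction.
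\end{proof}

A \emph{$p$-random} subset of a finite set contains each element independently with probability $p$.

\begin{lemma}\label{lem:cover}
Let $\cD$ be a family of subsets of a finite set $F$, closed under taking subsets. Suppose that $0<p\le1$ and that a $p$-random subset of $F$ lies in $\cD$ with probability at least $1/2$. Put $a=\lceil1/p\rceil$. Then $F$ is covered by at most $2a$ members of $\cD$ together with at most $a$ further elements.
\end{lemma}
\begin{proof}
Fix an order on $F$, and color its elements independently and uniformly with $a$ colors. Go through each color class in order, collecting its elements into a block. Whenever the next element would take the block out of $\cD$, discard that element and begin a new, empty block. At the start, and conditionally on the past after any discard, the rest of the class is a $(1/a)$-random subset of the later elements. With probability at least $1/2$ it lies in $\cD$, and then there is no further discard. So the expected number of discards in a class is at most $\sum_{q\ge1}2^{-q}=1$. Some coloring therefore has at most $a$ discards and at most $2a$ blocks.
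\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
For each $g$ with $r_g\ge1$, put $j(g)=\lfloor\log r_g\rfloor$ and choose $\xi_g\in(0,1)$ uniformly and independently. Order these $g$ by increasing $4^{-j(g)}\xi_g$. The dimension we wish to bound is the sum over $h$ of
\[
\delta_h=\delta(h\mid\{g:g\text{ precedes }h\}).
\]
Fix $h$ and write $r=r_h$. It suffices to show that the expectation of $\delta_h$ is $O(r\omega(d+\log s+k\log(2r)))$. As $\delta_h\le r^2\omega$, we may assume that $r\ge40(d+\log s)$.

Given $\xi_h=p$, the predecessors of $h$ form a random set $\cC(p)$, which contains each $g\neq h$ of positive rank independently with probability $\min(1,4^{j(g)-j(h)}p)$. We claim that for a large absolute constant $C_1$ and all $0<p\le1$,
\begin{equation}\label{eq:median}
\Pr\bigl[\delta(h\mid\cC(p))>C_1kr\omega/p\bigr]<1/2 .
\end{equation}

Suppose not. Then $C_1kr\omega/p<r^2\omega$, that is, $k/p<r/C_1$. Let $\cD$ be the family of sets $\cC$ with $\delta(h\mid\cC)>C_1kr\omega/p$; it is closed under taking subsets. For $i\ge-3$, let $F_i$ consist of the $g\ne h$ with $j(g)=j(h)+i$. These have rank at most $2^{i+1}r$. The union of the $F_i$ with $4^ip\ge1$ is always contained in $\cC(p)$, so it belongs to $\cD$. By Lemma \ref{lem:cover}, each of the other $F_i$ is covered by at most $4/(4^ip)$ members of $\cD$ and at most $2/(4^ip)$ further elements.

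Let $\cC_1,\dotsc,\cC_t$ be all these members of $\cD$, and let $\Lambda$ consist of $h$ and all the further elements. Every remaining element of $E$ has rank at most $r/8$. Summing geometric series gives
\[
t=O(1/p),\qquad m=|\Lambda|=O(1/p),\qquad\sum_{g\in\Lambda}r_g=O(r/p),
\]
with constants independent of $C_1$. For large $C_1$ we thus have $20(m+kt)\le r/2$, and Proposition \ref{prop:isolate} yields a $j$ with $\delta(h\mid\cC_j)=O(kr\omega/p)$. For large $C_1$ this contradicts $\cC_j\in\cD$, proving \eqref{eq:median}.

For any integer $q\ge1$, the set $\cC(p)$ can be coupled so as to contain $q$ independent copies of $\cC(p/q)$. Applying \eqref{eq:median} to each copy, we obtain
\[
\Pr\bigl[\delta(h\mid\cC(p))>qC_1kr\omega/p\bigr]\le2^{-q}.
\]
Hence $\delta(h\mid\cC(p))$ has expectation at most $2C_1kr\omega/p$. The expectation of $\delta_h$ is then at most
\[
\int_0^{1/r}r^2\omega\,dp+\int_{1/r}^1\frac{2C_1kr\omega}{p}\,dp=O(kr\omega\log(2r)).\qedhere
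\]
\end{proof}

\section{Arbitrary Degree}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that for all $4\le d\le n-1$,
\[
\sz(e_{n,d})\ge c\,n^2(\log n)^{-1/(\lfloor d/2\rfloor-1)}.
\]
In particular, $\sz(e_{n,d})=\Theta(n^2)$ if also $d\ge\log\log n$.
\end{thm}

We need two facts about the restrictions of elementary symmetric polynomials to flats.

\begin{lemma}\label{lem:zeros}
If $e_j$ is not identically zero on a flat $Z\subset\KK^n$, then there is a point $v\in Z$ with $e_j(v)\ne0$ which has at least $\dim Z-j$ zero coordinates.
\end{lemma}
\begin{proof}
Choose $I\subset\{1,\dotsc,n\}$ maximal such that $Z_I=\{x\in Z:x_i=0\text{ for }i\in I\}$ contains a point where $e_j\ne0$. Apply Lemma \ref{lem:cut} on $Z_I$ to $F=e_j$ and $T=\prod_{i\notin I}x_i$. Maximality excludes (a). Since $T|_{Z_I}$ has rank $\dim Z_I$, we get $\dim Z-|I|\le\dim Z_I\le j$.
\end{proof}

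If $v$ vanishes on $I$ and $y\in\KK^I$ is supported on $I$, then
\begin{equation}\label{eq:shift}
e_d(v+y)=\sum_j e_{d-j}(v)\,e_j(y).
\end{equation}

\begin{lemma}\label{lem:cat}
Let $L\subset\KK^n$ be a linear space of dimension $l$ on which $e_1$ vanishes and $\sum x_i^2$ is nondegenerate. If $k\ge2$ and $4nk^2\le l^2$, then the derivatives of order $k$ of $e_{2k}|_L$ span a space of dimension at least $\frac12\dim\Sym^kL$.
\end{lemma}
\begin{proof}
This dimension is the rank of the bilinear form $(\phi,\psi)\mapsto\phi\psi e_{2k}$ on $\Sym^kL$. For $u_1,\dotsc,u_{2k}\in L$, the derivative $u_1\dotsm u_{2k}e_{2k}$ is the sum of $\prod_a u_{a,\iota(a)}$ over all injections $\iota\colon\{1,\dotsc,2k\}\to\{1,\dotsc,n\}$. By M\"obius inversion it equals
\[
\sum_{\mathcal P}\ \prod_{B\in\mathcal P}\Bigl((-1)^{|B|-1}(|B|-1)!\sum_{i=1}^n\prod_{a\in B}u_{a,i}\Bigr),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dotsc,2k\}$. Partitions with a singleton contribute nothing, as $e_1|_L=0$.

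Identify $\Sym^kL$ with a space of symmetric tensors in $(\KK^n)^{\otimes k}$. Let $M$ consist of those tensors in it whose entries vanish whenever two indices agree. This is the common kernel of the $n$ maps $\Sym^kL\to\Sym^{k-2}L$ which contract twice with a coordinate, so
\[
\codim M\le n\dim\Sym^{k-2}L\le\frac{nk^2}{l^2}\dim\Sym^kL\le\frac14\dim\Sym^kL .
\]
On $M\times M$, a partition also contributes nothing if one of its blocks contains two of the first $k$ indices or two of the last $k$. Only the $k!$ matchings between the two halves remain. Thus on $M$ our form is $(-1)^kk!$ times the standard pairing of tensors. That pairing is nondegenerate on $\Sym^kL$, so its rank on $M$ is at least $\dim\Sym^kL-2\codim M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $n$ is large. Fix an expression for $e_d$ of minimal size $\sigma\le n^2$, with at most one constant term, and put
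\[
k=\min(\lfloor d/2\rfloor,\lceil\log n\rceil),\qquad\eta=\max(\sigma/n^2,\,d/n).
\]
We first show that
\begin{equation}\label{eq:eta}
\eta=\Omega\bigl((\log n)^{-1/(k-1)}\bigr).
\end{equation}
For this we may assume $\eta\le1/20$. Let $R=\lceil20\eta n\rceil$, so that $d\le R\le21\eta n$.

At most $n/20$ of the products have degree greater than $R$. Apply Lemma \ref{lem:cut} with $F=e_{d-2k}$ to each of them in turn, passing to the smaller flat whenever (a) holds. We obtain a flat $Z$ of codimension at most $n/20$ on which $e_{d-2k}$ is not identically zero, and on which every product vanishes or has rank at most $R$. By Lemma \ref{lem:zeros} there is a point $v\in Z$ with $e_{d-2k}(v)\neq0$ which vanishes on a set $I$ of at least $9n/10$ coordinates.

The vectors $y\in\KK^I$ which are parallel to $Z$ and satisfy $e_1(y)=0$ form a subspace of codimension at most $n/20+1$ in $\KK^I$. The radical of $\sum x_i^2$ on this subspace has dimension at most $n/20+1$. Let $L$ be a complement to the radical, so that $\dim L\ge n/2$.

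Consider the polynomial $f(y)=e_d(v+y)$ on $L$. By \eqref{eq:shift}, its part of degree $2k$ is a nonzero multiple of $e_{2k}|_L$. Restricting our expression and deleting zero subsums, we write $f$ as an irredundant sum of at most $n^2+1$ products $T_g$, with $r_g\le R$ and $\sum r_g\le\eta n^2$. The part of degree $2k$ lies in $\sum\Sym^{2k}U_g$, so its derivatives of order $k$ lie in $\sum\Sym^kU_g$. Moreover
\[
\omega\le\frac{(2R+k)^{k-2}}{(k-2)!}\le\frac{(43\eta n)^{k-2}}{(k-2)!}.
\]
Lemma \ref{lem:cat} and Theorem \ref{thm:span} now give
\[
\frac{(n/2)^k}{2\,k!}\le O(d\log n)\cdot\frac{(43\eta n)^{k-2}}{(k-2)!}\cdot\eta n^2,
\]
and hence $(86\eta)^{k-1}=\Omega(1/(k^2d\log n))$. Either $d\le2k+1$ or $d\le n\le2^k$, so $(k^2d)^{1/(k-1)}$ is bounded. This proves \eqref{eq:eta}.

When $k=\lceil\log n\rceil$, the estimate \eqref{eq:eta} says that $\eta=\Omega(1)$. So if $\eta=\sigma/n^2$, the required bound follows for either value of $k$. If instead $\eta=d/n$, then \eqref{eq:eta} gives $d=\Omega(n/\log n)$. This forces $k=\lceil\log n\rceil$, hence $d=\Omega(n)$, and Theorem \ref{thm:large} gives $\sigma=\Omega(n^2)$. The last assertion follows because $\lfloor d/2\rfloor-1\ge d/5$ for $d\ge4$.
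\end{proof}

\begin{rem}
Limits of depth-three circuits can be much more economical, see \cite{Kum20}. Taking a $d$th finite difference of $\prod(1+tx_i)$ at $t=0,\epsilon,\dotsc,d\epsilon$ exhibits $e_d$ as a limit of polynomials of size at most $nd$. For $4\le d=o(n)$, Theorem \ref{thm:main} therefore separates the size of $e_d$ from its border size.
\end{rem}

We finish with formulas, where each occurrence of a variable in a factor is counted.

\begin{thm}\label{thm:formula}
For $2\le d\le n-1$, every expression of $e_{n,d}$ as a sum of products has at least $(n+3)/6$ terms. For $3\le d\le n-1$, it has at least $n^2/12$ occurrences of variables.
\end{thm}
\begin{proof}
Let $s$ be the number of terms. Setting all but $d+1$ variables to zero, we get $3s\ge d+1$ from Proposition \ref{prop:terms}. By Lemma \ref{lem:cut} with $F=1$, all the products are constant on some flat of codimension at most $s$. So $e_d$ vanishes on the parallel linear space $L$. Let $j\ge2$ be minimal with $e_j|_L=0$.

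If $e_{j-2}|_L=0$, then $j=3$ and $\sum x_i^3$ vanishes on $L$. This cubic is smooth, so $\dim L\le n/2$, and $s\ge n/2\ge(n+3)/6$. Otherwise, Lemma \ref{lem:zeros} and \eqref{eq:shift} give a set $I$ with $|I|\ge n-s-d+2$ such that $e_2$ vanishes on $L\cap\KK^I$. As $e_2$ is nondegenerate on $\KK^I$ for $|I|\ge2$, we have $|I|\le2s$. Thus $3s\ge n-d+2$, and adding the two bounds gives $6s\ge n+3$.

Now let $d\ge3$, and suppose that there are $N$ occurrences of variables. Some variable occurs in at most $N/n$ of the products. Subtracting the specializations of this variable to $1$ and to $0$ writes $e_{n-1,d-1}$ as a sum of at most $2N/n$ products. Hence $2N/n\ge(n+2)/6$.
\end{proof}

Ben-Or's expression has $n^2$ occurrences of variables, so this is sharp up to the constant.

\end{document}
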